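\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\tri}{\mathscr{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\dual}{\Gamma}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\val}{val}

\title{On Sparse Retriangulations of 3-Manifolds:\\ A Short Proof in One Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Husz\'ar and Maria showed that a triangulation of a closed 3-manifold with maximum edge
valence $\Delta$ can be turned into one with edge valences at most nine, while its size and
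the treewidth of its dual graph grow by factors polylogarithmic in $\Delta$. We give a short,
self-contained proof that replaces their iteration by a single substitution around each edge.
The proof also improves the bounds: the valences are at most seven, the size and the running
time are linear, and the treewidth grows by a factor of $O(\log\Delta)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many hard problems about a triangulated 3-manifold become tractable when the dual graph
$\dual(\tri)$ of the triangulation $\tri$ has small treewidth \cite{BD,BMS}. Such
triangulations do not always exist \cite{HSW}, so when one is at hand, it is useful to know
which other features can be improved without spoiling the treewidth.\footnote{See \cite{BH}
for a recent retriangulation procedure aimed at a different parameter, the twin-width.}

One such feature is the maximum edge valence $\Delta(\tri)$, the largest number of tetrahedra
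around an edge. Cooper and Thurston \cite{CT} showed that five types of vertex links suffice
to triangulate all closed orientable 3-manifolds, and Brady, McCammond and Meier \cite{BMM}
showed that valences four, five and six suffice. A construction of Frick
\cite[Theorem~3.36]{Frick}, discussed in \cite{HM}, starts from a given triangulation and
brings its valences down to at most nine, but it may increase the treewidth substantially.
Husz\'ar and Maria obtained control of both parameters.

\begin{theorem}[{\cite[Theorem~2 and Section~4]{HM}}]
\label{thm:HM}
Let $\tri$ be a triangulation of a closed $3$-manifold $\M$ with $n$ tetrahedra, $v$ vertices,
$\tw(\dual(\tri))=t$ and $\Delta(\tri)=\Delta$. In $O(n\log\log n)$ time one can construct a
triangulation $\tri^\ast$ of $\M$ with $O((n+v)(\log_2\Delta)^{5.32})$ vertices and
tetrahedra, $\Delta(\tri^\ast)\le 9$, and
$\tw(\dual(\tri^\ast))<(t+1)(\log_2\Delta)^{5.17}$.
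\end{theorem}

Their proof lowers the maximum valence from $\Delta$ to about $\sqrt{\Delta}$, verifies a tree
decomposition of the result through seven kinds of adjacency, and repeats this step about
$\log_2\log_2\Delta$ times. Recurrences then track the valence and the numbers of vertices and
tetrahedra. In this note we prove the following stronger statement without iterating.

\begin{theorem}
\label{thm:main}
Let $\tri$ be a triangulation of a closed $3$-manifold $\M$ with $n$ tetrahedra,
$\tw(\dual(\tri))=t$ and $\Delta(\tri)=\Delta$. In $O(n)$ time one can construct a
triangulation $\tri^\ast$ of $\M$ with at most $96n$ tetrahedra such that
\[
  \Delta(\tri^\ast)\le 7
  \qquad\text{and}\qquad
  \tw(\dual(\tri^\ast))<(t+1)(72\log_2\Delta+84).
\]
\end{theorem}

We cut $\M$ into bipyramids, one around each edge of $\tri$, and refill the equatorial polygon
of each with concentric rings whose lengths halve at every step. The valences can then be read
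off directly. The treewidth bound holds because a radius of the polygon meets only
$O(\log\Delta)$ triangles.

Several ingredients are borrowed. Triangulating the polygons dual to the edges and coning them
to the vertices of $\tri$ is Frick's strategy, which \cite{HM} also follows. Husz\'ar and Maria
insert one ring into a polygon in each round, and they place the new tetrahedra into bags
according to arcs of its boundary. Lemma~\ref{lem:shadow} is the folklore principle behind that
step. The halving pattern is that of B\"or\"oczky's binary tiling of the hyperbolic plane
\cite{Bor}, also familiar from graded quadtree meshes \cite{BEG}. What we add is that this
pattern does the whole job at once, and that aligning it with the barycentric subdivision gives
seven in place of nine.

\begin{remark}
Each round of the algorithm in \cite{HM} multiplies the number of tetrahedra by at least $12$,
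so its output has size $\Omega(n\log^3\Delta)$. For large $\Delta$, the running time stated in
Theorem~\ref{thm:HM} therefore does not seem to follow from that algorithm. It does follow from
Theorem~\ref{thm:main}.
\end{remark}

As in \cite{HM}, the retriangulation leads to sparse Heegaard diagrams
(Section~\ref{sec:heegaard}).

\begin{corollary}
\label{cor:heegaard}
In the setting of Theorem~\ref{thm:main}, let $\M$ be connected and orientable. In $O(n)$ time
one can construct a Heegaard diagram of $\M$ with $O(n)$ crossings, genus $O(n)$ and treewidth
$O((t+1)\log\Delta)$, which has at most seven crossings on each $\alpha$-curve and three on
each $\beta$-curve.
\end{corollary}

\section{Preliminaries}
\label{sec:prelims}

\subsection{Treewidth and shadows}

Graphs may have loops and multiple edges. A \emph{tree decomposition} of a graph $G$ assigns a
\emph{bag} $B_i\subseteq V(G)$ to each node $i$ of a tree, subject to two conditions. For each
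vertex $u$, the nodes whose bags contain $u$ form a nonempty subtree $T_u$; and
$T_u\cap T_{u'}\neq\emptyset$ whenever $u$ and $u'$ are adjacent. The \emph{treewidth} $\tw(G)$
is the minimum of $\max_i|B_i|-1$ over all tree decompositions.

\begin{lemma}[folklore]
\label{lem:shadow}
Let $G$ and $H$ be graphs. Suppose that each $x\in V(H)$ is assigned a \emph{shadow}
$S(x)\subseteq V(G)$ such that
\begin{enumerate}[(a),nosep]
  \item each shadow is nonempty and induces a connected subgraph of $G$,
  \item adjacent vertices of $H$ have intersecting shadows, and
  \item each vertex of $G$ belongs to $S(x)$ for at most $c$ vertices $x$.
\end{enumerate}
Then $\tw(H)+1\le c\,(\tw(G)+1)$.
\end{lemma}

\begin{proof}
In an optimal tree decomposition of $G$, replace each bag $B$ by
$\{x: S(x)\cap B\ne\emptyset\}$, which has at most $c|B|$ elements by (c). The nodes whose new
bags contain $x$ form the set $\bigcup_{u\in S(x)}T_u$. This is a nonempty subtree by (a), and
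the subtrees of adjacent vertices of $H$ intersect by (b).
\end{proof}

\subsection{Triangulations and their subdivisions}

A \emph{triangulation} $\tri$ of a closed 3-manifold $\M$ consists of $n$ abstract tetrahedra
whose $4n$ faces are glued in pairs by affine maps, with quotient homeomorphic to $\M$. It need
not be a simplicial complex, and $\M$ need not be orientable. The \emph{dual graph}
$\dual(\tri)$ has a vertex for each tetrahedron and an edge for each gluing. The \emph{valence}
$\val(e)$ of an edge $e$ of $\tri$ is the number of edges of the abstract tetrahedra that are
identified to form $e$. Thus $\sum_e\val(e)=6n$. We write $\Delta(\tri)=\max_e\val(e)$. No edge
is identified with itself in reverse, since its midpoint would then have a projective plane as
its link.

The \emph{barycentric subdivision} $\tri'$ divides each abstract tetrahedron into $24$
\emph{small tetrahedra}. A vertex of $\tri'$ has \emph{type} $d$ if it is the barycenter of a
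$d$-dimensional face of $\tri$, and an edge has type $dd'$ if its ends have types $d$ and $d'$.
An edge of type $03$ or $23$ runs through the inside of one tetrahedron of $\tri$ and has
valence six. An edge of type $02$ runs through a triangle of $\tri$, with two small tetrahedra
on either side, and has valence four.

\section{Retriangulating with edge valence seven in one pass}
\label{sec:retri}

Here we prove Theorem~\ref{thm:main}, and deduce Theorem~\ref{thm:HM} from it at the end.

\paragraph{Setup.}
Start from the small tetrahedra of $\tri'$, and perform only the gluings along triangles that
have a vertex of type $1$. The four small tetrahedra at the midpoint of an edge of an abstract
tetrahedron form a wedge. For an edge $e$ of $\tri$ of valence $k$, the $k$ wedges along $e$
close up cyclically into a \emph{bipyramid} $P_e$, the suspension of a $2k$-gon. Its two apexes
are the ends of $e$. The remaining gluings pair up the boundary triangles of the bipyramids,
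preserving types, and they recover $\M$. We always regard $P_e$ before these gluings, so it is
a ball whatever self-identifications $\tri$ may have.

The vertices of the $2k$-gon alternate between types $3$ and $2$. Number them cyclically by
$0,\dots,2k-1$, so that the \emph{even} ones have type $3$. \emph{Label} each even vertex by
the tetrahedron of $\tri$ whose barycenter it is. The labels around a polygon form a closed
walk in $\dual(\tri)$. Each tetrahedron occurs as a label six times in total, once for each of
its edges.

\paragraph{Triangulating the polygons.}
Draw the $2k$-gon as a round disk, and let $R_i$ be the closed radius ending at vertex $i$. We
call $R_i$ \emph{even} if $i$ is even. Put $m_j=\lceil 2k/2^j\rceil$, and let $h\ge0$ be the
least integer with $m_h\le7$. Then $h\le\log_2k$, since $h\geq 1$ implies $2k/2^{h-1}>7$.

Draw concentric circles $C_0,\dots,C_h$, going inwards from the boundary $C_0$. On $C_j$ place
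$m_j$ vertices, one on each radius $R_i$ with $0\le i<2k$ and $2^j\mid i$. For $1\le j\le h$,
cut the annulus between $C_{j-1}$ and $C_j$ into \emph{cells} along the radii through the
vertices of $C_j$. A cell has two inner corners, two outer corners, and at most one
\emph{middle} vertex between the outer corners. Listing its outer vertices in the direction of
the numbering, triangulate each cell by the diagonals from its second outer vertex. Finally,
join the center of the disk to the vertices of $C_h$. We call the resulting triangulated disk
$D_k$; see Figure~\ref{fig:disk}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.62cm,y=0.85cm]
  \fill[black!12] (4,1) rectangle (8,2.2);
  \fill[black!12] (16,1) rectangle (18,2.2);
  \foreach \y in {0,1,2.2} {\draw[thick] (0,\y)--(18,\y);}
  \foreach \i in {0,2,...,18} {\draw[thick] (\i,0)--(\i,1);}
  \foreach \i in {1,3,...,17} {\draw (\i-1,1)--(\i,0)--(\i+1,1);}
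  \foreach \i in {0,4,8,12,16,18}
    {\draw[thick] (\i,1)--(\i,2.2); \draw (\i,2.2)--(9,4);}
  \foreach \i in {2,6,10,14} {\draw (\i-2,2.2)--(\i,1)--(\i+2,2.2);}
  \draw (18,1)--(16,2.2);
  \foreach \i in {0,2,...,18} {\fill (\i,0) circle (2pt); \fill (\i,1) circle (2pt);}
  \foreach \i in {0,4,8,12,16,18} {\fill (\i,2.2) circle (2pt);}
  \fill (9,4) circle (2pt);
  \foreach \i in {1,3,...,17} {\draw[fill=white] (\i,0) circle (2pt);}
  \foreach \i in {0,2,...,16} {\node[below=2pt] at (\i,0) {\small $\i$};}
  \node[below=2pt] at (18,0) {\small $0$};
  \node[left=4pt] at (0,0) {$C_0$};
  \node[left=4pt] at (0,1) {$C_1$};
  \node[left=4pt] at (0,2.2) {$C_2$};
\end{tikzpicture}
\caption{The disk $D_9$, cut open along $R_0$, with its center at the top. Black vertices lie
on even radii. Two cells are shaded, one with a middle vertex and one without.}
\label{fig:disk}
\end{figure}

\begin{proposition}
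\label{prop:disk}
For every $k\ge1$, the disk $D_k$ has the following properties.
\begin{enumerate}[(i),nosep]
  \item It has at most $8k$ triangles.
  \item An even boundary vertex lies in two triangles, an odd one in at most three, and an
        interior vertex in at most seven.
  \item Every edge meets an even radius.
  \item Every radius meets at most $6\log_2k+7$ triangles.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Each triangle has exactly one side on the circles. Hence the number of triangles is
$m_0+2(m_1+\dots+m_h)\le 2k+2(2k+h)\le 8k$.

(ii) Within a cell, the first outer corner lies in one triangle, every other corner in at most
two, and the middle vertex in three. So a vertex of $C_j$ lies in at most $2+2$ triangles
outside $C_j$, and in at most three inside $C_j$ (two if $j=h$). The center lies in $m_h\le7$
triangles. Finally, if $h\ge1$, then every outermost cell has an odd middle vertex and two even
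outer corners, and each of these corners lies in just one triangle of the cell.

(iii) Every edge has an end that is an even boundary vertex or an interior vertex, and all of
these lie on even radii.

(iv) In each of the $h$ annuli a radius meets at most two cells, hence at most six triangles.
There are at most seven triangles inside $C_h$.
\end{proof}

\paragraph{Building the triangulation $\tri^\ast$.}
For each edge $e$ of $\tri$, retriangulate $P_e$ as the suspension of $D_{\val(e)}$. Thus each
triangle of the disk is the \emph{base} of two new tetrahedra, one for each apex. The boundary
triangles of $P_e$ are unchanged. Gluing them as before therefore gives a triangulation
$\tri^\ast$ of $\M$.

\begin{lemma}
\label{lem:valence}
Every edge of $\tri^\ast$ has valence at most seven.
\end{lemma}

\begin{proof}
Within a bipyramid, an edge of the disk lies in four new tetrahedra if it is interior, and in
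two otherwise. The edge from an apex to a vertex $u$ of the disk lies in one new tetrahedron
for each triangle at $u$. By Proposition~\ref{prop:disk}(ii), the edges interior to a bipyramid
thus have valence at most seven.

The other edges of $\tri^\ast$ are the edges of $\tri'$ of types $03$, $02$ and $23$. In
$\tri'$ they have valences $6$, $4$ and $6$, and every boundary edge of a bipyramid lies in two
of its small tetrahedra. So they are formed by identifying $3$, $2$ and $3$ boundary edges of
bipyramids, respectively. An edge of type $03$ joins an apex to an even vertex, and one of type
$02$ joins an apex to an odd vertex. By Proposition~\ref{prop:disk}(ii), the three valences in
$\tri^\ast$ are at most $3\cdot2$, $2\cdot3$ and $3\cdot2$.
\end{proof}

\begin{lemma}
\label{lem:width}
We have $\tw(\dual(\tri^\ast))+1\le(72\log_2\Delta+84)(t+1)$.
\end{lemma}

\begin{proof}
Give each even radius the label of its boundary vertex. Let the shadow of a new tetrahedron be
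the set of labels of those even radii of its disk that meet its base. We check the conditions
of Lemma~\ref{lem:shadow} for $G=\dual(\tri)$ and $H=\dual(\tri^\ast)$.

(a) A base meets an even radius by Proposition~\ref{prop:disk}(iii). Since the base is
connected, the even radii that it meets are cyclically consecutive (it meets all of them if it
contains the center). Their labels therefore form a walk in $\dual(\tri)$.

(b) If two new tetrahedra are glued inside a bipyramid, then their bases have an edge in
common, and this edge meets an even radius by Proposition~\ref{prop:disk}(iii). Otherwise they
are glued along a boundary triangle of the bipyramids. Its vertex of type $3$ is the barycenter
of a tetrahedron $\sigma$ of $\tri$. Both bases then have an even vertex labeled $\sigma$, so
both shadows contain $\sigma$.

(c) A tetrahedron of $\tri$ labels six radii. By Proposition~\ref{prop:disk}(iv), each of them
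meets at most $6\log_2\Delta+7$ triangles, and each triangle is the base of two new tetrahedra.
So we may take $c=12(6\log_2\Delta+7)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:valence} and~\ref{lem:width} bound the valence and the treewidth. By
Proposition~\ref{prop:disk}(i), $\tri^\ast$ has at most $\sum_e 16\val(e)=96n$ tetrahedra. To
construct it, walk once around each edge $e$ using the gluing table of $\tri$, and write down
the suspension of $D_{\val(e)}$ circle by circle, in $O(\val(e))$ time. Then copy the gluings of
the boundary triangles from $\tri'$. The total time is $O(n)$, and no tree decomposition has to
be computed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HM}]
If $\Delta\le9$, return $\tri$ itself.\footnote{Here $\log_2\Delta\ge1$: if all valences were
one, each face of a tetrahedron would be glued to all three others.} Otherwise apply
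Theorem~\ref{thm:main}. The output has $O(n)$ tetrahedra, and hence $O(n)$ vertices. Since
$x=\log_2\Delta>3.3$, we have $72x+84<100x<x^{5}$, which gives the treewidth
bound.\footnote{For $\Delta>9$ two distinct tetrahedra must be glued together, so $t\ge1$ and
$t+1\le 2t$. This yields the form $t\cdot\operatorname{poly}(\log_2\Delta)$ in which the bound
appears in the introduction of \cite{HM}.}
\end{proof}

\section{From sparse triangulations to sparse Heegaard diagrams}
\label{sec:heegaard}

Let $\tri$ be a triangulation, with $n$ tetrahedra, of a closed, connected, orientable
3-manifold. Its classical \emph{induced Heegaard diagram} is drawn on the boundary of a regular
neighborhood of the 1-skeleton. This surface also bounds a regular neighborhood of
$\dual(\tri)$, so its genus is $n+1$. It carries a meridian $\alpha_e$ around each edge $e$,
and it meets each triangle $f$ in a curve $\beta_f$. The two curves cross once for each side of
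$f$ that is identified with $e$. Thus $\alpha_e$ has $\val(e)$ crossings, $\beta_f$ has three,
and there are $6n$ in all. Walking around the edges and triangles lists them in order in $O(n)$
time.

The treewidth of the diagram is that of the graph formed by its crossings and the arcs between
them. Let the shadow of a crossing on $\beta_f$ consist of the one or two tetrahedra glued
along $f$. Each arc lies in a single tetrahedron, which belongs to the shadows of both its
ends, and each tetrahedron belongs to the shadows of at most $12$ crossings. By
Lemma~\ref{lem:shadow}, the diagram has treewidth at most $12\tw(\dual(\tri))+11$. This is
\cite[Theorem~1]{HM}, and the argument is theirs, restated with shadows.

\begin{proof}[Proof of Corollary~\ref{cor:heegaard}]
Take the diagram induced by the triangulation $\tri^\ast$ of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
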